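\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathbf N}
\newcommand{\HD}{H^1_{\rm Dunkl}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The least number of singular integrals characterizing $H^1$]{The least number of singular integrals characterizing $H^1$ in the Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the reflection group of a root system in $\R^N$ with a multiplicity function $k\geq0$. We study systems of operators $\mathbf S=\sum_{\sigma\in G}\theta_\sigma(D)\sigma$, where the $\theta_\sigma(D)$ are smooth homogeneous Dunkl multipliers. We give a necessary and sufficient condition for such a system, together with the identity, to characterize the Hardy space $\HD$, and we compute the least possible number of operators for every root system. Without reflections, $\lceil N/2\rceil$ operators are needed. With reflections, two suffice whenever the roots span $\R^N$, and one suffices if and only if a Sylow $2$-subgroup of $G$ fixes at most a plane. Thus for every irreducible root system there is a unitary operator $\mathcal H$ with
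$$\HD=\{f\in L^1:\mathcal Hf\in L^1\},\qquad \BMO=L^\infty+\mathcal H^*L^\infty,$$
except for $A_{n-1}$ with at least four ones in the binary expansion of $n$, where no single operator exists.
\end{abstract}

\maketitle

\section{Introduction}

On the real line one operator, the Hilbert transform, decides whether an integrable function belongs to the Hardy space $H^1$. On $\R^N$ the $N$ Riesz transforms do the same (Stein--Weiss \cite{SW}, Fefferman--Stein \cite{FS}). More generally, let $\theta_1,\dots,\theta_d$ be complex valued, smooth away from the origin and homogeneous of degree zero. By the theorems of Janson \cite{Janson} and Uchiyama \cite{U}, the corresponding Fourier multipliers and the identity characterize $H^1(\R^N)$ if and only if
\begin{equation}\tag{$\triangle$}\label{eq:tri}
(\theta_1(\xi),\dots,\theta_d(\xi))\neq(\theta_1(-\xi),\dots,\theta_d(-\xi))\quad\text{for all }\xi\ne0.
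\end{equation}
By the Borsuk--Ulam theorem, \eqref{eq:tri} forces $d\ge N/2$. So for $N\geq3$ no single multiplier can play the part of the Hilbert transform.

The present paper shows that the count is quite different in the rational Dunkl setting, where reflections belong to the calculus. Let $R$ be a root system in $V=\R^N$, not necessarily spanning, with reflection group $G$. Fix a multiplicity function $k\ge0$ and put
$$dw(x)=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{k(\alpha)}\,dx.$$
All $L^p$ norms are taken with respect to $dw$. The space $\HD$ consists of those $f\in L^1$ for which
$$\mathcal Mf(x)=\sup_{\|x'-x\|^2\le t}|e^{t\Delta_k}f(x')|$$
is integrable, and $\|f\|_{\HD}=\|\mathcal Mf\|_1$. Here $\Delta_k$ is the Dunkl Laplacian. Anker, Dziuba\'nski and Hejna \cite{ADH} characterized $\HD$ by the Dunkl--Riesz transforms $\mathbf R_1,\dots,\mathbf R_N$. Dziuba\'nski and Hejna \cite{DH} then proved that every system of Dunkl multipliers satisfying \eqref{eq:tri} characterizes it, and asked whether \eqref{eq:tri} is necessary.

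Let $\F$ be the Dunkl transform. Write $\theta(D)=\F^{-1}\theta\F$ and $(\sigma f)(x)=f(\sigma^{-1}x)$. By a \emph{singular integral with reflections} we mean an operator
\begin{equation}\label{eq:S}
\mathbf S=\sum_{\sigma\in G}\theta_\sigma(D)\,\sigma,
\end{equation}
where each $\theta_\sigma$ is smooth away from the origin and homogeneous of degree zero. These operators form the algebra generated by such multipliers and by $G$. We say that $(\mathbf S_1,\dots,\mathbf S_d)$ \emph{characterizes} $\HD$ if
$$\HD=\{f\in L^1:\ \mathbf S_1f,\dots,\mathbf S_df\in L^1\}.$$
Let $d_{\min}(R)$ be the least $d$ for which such a system exists. For a subgroup $H\subseteq G$ let $V^H$ be its space of fixed vectors. Put
$$\delta_0=\dim V^G,\qquad \delta(R)=\dim V^P,$$
where $P$ is a Sylow $2$-subgroup of $G$. The main result is the following.

\begin{theorem}\label{thm:count}
For every root system $R$ and every $k\ge0$,
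$$d_{\min}(R)=\begin{cases}1&\text{if }\delta(R)\le2,\\ \max\{2,\lceil\delta_0/2\rceil\}&\text{if }\delta(R)\ge3.\end{cases}$$
If $\delta(R)\le2$, the single operator can be taken unitary on $L^2$ and of the form $\mathcal H=\sum_{j=1}^N\mathbf R_ja_j$ with $a_j\in\C[G]$. If $\delta(R)\le1$, it can be taken self-adjoint as well.
\end{theorem}

The number $\delta(R)$ is the sum of $\delta_0$ and of the following contributions from the irreducible components of $R$ (Proposition \ref{prop:sub}). Here $s(n)$ is the number of ones in the binary expansion of $n$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
\text{type}&A_{n-1}&E_6,\ \ I_2(m)\text{ with $m$ odd}&\text{all other types}\\ \hline
\text{contribution}&s(n)-1&1&0
\end{array}
\end{equation}

\begin{corollary}\label{cor:one}
Let $R$ be irreducible and span $\R^N$. If $R=A_{n-1}$ with $s(n)\ge4$, that is, $n=15,23,27,\dots$, then two singular integrals with reflections are necessary and sufficient to characterize $\HD$. For every other $R$ there is a unitary operator $\mathcal H$ of the form \eqref{eq:S} with the following properties.
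\begin{enumerate}
\item[(a)] A function $f\in L^1$ belongs to $\HD$ if and only if $\mathcal Hf\in L^1$, and $\|f\|_{\HD}\sim\|f\|_1+\|\mathcal Hf\|_1$.
\item[(b)] Every $b\in\BMO$ can be written, modulo constants, as $b=g_0+\mathcal H^*g_1$ with $\|g_0\|_\infty+\|g_1\|_\infty\le C\|b\|_{\BMO}$.
\end{enumerate}
\end{corollary}

When $\delta(R)\le1$ we have $\mathcal H^2={\rm Id}$. Then $\HD$ is the direct sum of the two spaces $\{f\in L^1:\mathcal Hf=\pm f\}$, just as $H^1(\R)$ is the sum of the analytic and anti-analytic Hardy spaces.

Theorem \ref{thm:count} rests on a description of all characterizing systems. Let $\E=\C^G$. The \emph{symbol} of the operator \eqref{eq:S} is the matrix $M(\xi):\E\to\E$ with entries
\begin{equation}\label{eq:symbol}
M(\xi)_{\tau,\upsilon}=\theta_{\tau^{-1}\upsilon}(\tau^{-1}\xi),\qquad\tau,\upsilon\in G.
\end{equation}
The symbol of a system is the column $M=(M_1,\dots,M_d):\E\to\E^d$ of the symbols of its members.

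\begin{theorem}\label{thm:crit}
A system $(\mathbf S_1,\dots,\mathbf S_d)$ of singular integrals with reflections characterizes $\HD$ if and only if
\begin{equation}\tag{$\star$}\label{eq:star}
M(\xi)-M(-\xi)\ \text{ is injective for all }\xi\neq0.
\end{equation}
In this case $\|f\|_{\HD}\sim\|f\|_1+\sum_j\|\mathbf S_jf\|_1$, and every $b\in\BMO$ equals $g_0+\sum_j\mathbf S_j^*g_j$ modulo constants, with $\sum_{j=0}^d\|g_j\|_\infty\le C\|b\|_{\BMO}$.
\end{theorem}

For multipliers without reflections the symbols are diagonal and \eqref{eq:star} reduces to \eqref{eq:tri}. So Theorem \ref{thm:crit} contains \cite[Theorem 1.1]{DH} together with its converse, and it shows that at least $\lceil N/2\rceil$ plain multipliers are always needed.

We prove sufficiency without Uchiyama's inductive construction. At each point and scale, the defect in Jensen's inequality for the Poisson semigroup controls the part of a vector valued function that is orthogonal to one direction. Condition \eqref{eq:star} recovers the whole function from that part, and the defects telescope in $L^1$.

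Several ideas come from earlier work. Lemma \ref{lem:frozen} is a dual, matrix form of \cite[Lemma 2.2]{U}. The use of a convexity defect is modelled on the martingale argument of Janson \cite{Janson}, and the necessity proof adapts his Riesz products. A Euclidean criterion of Janson--Uchiyama type for vector valued functions is due to Gilbert, Hogan and Lakey \cite{GHL}. For $G=\mathbb Z_2^N$, with coordinate reflections $\sigma_j$, the self-adjoint operator of Theorem \ref{thm:count} can be taken to be $i\sum_j\mathbf R_j\sigma_1\cdots\sigma_{j-1}$. It comes from the scalar Dirac--Dunkl operator of De Bie, Genest and Vinet \cite{DGV}. The kernel and Carleson estimates of \cite{DH,DH-tr} are essential below.

Our decomposition of $\BMO$ is obtained by duality, so unlike that of \cite{DH} it is not constructive. We treat only $p=1$ and smooth homogeneous symbols, and the constants depend on $R$, $k$ and the system.

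\section{Preliminaries}

For the Dunkl operators $T_j$ and the transform $\F$ see \cite{Ros}. The transform is unitary on $L^2$, is injective on $L^1$, and commutes with $G$. It satisfies
$$\F(T_jf)(\xi)=i\xi_j\F f(\xi),\qquad\F(\bar f)(\xi)=\overline{\F f(-\xi)}.$$
The multiplier of $\mathbf R_j$ is $-i\xi_j/\|\xi\|$. Let $\N=N+\sum_{\alpha\in R}k(\alpha)$ and $d_G(x,y)=\min_{\sigma\in G}\|\sigma x-y\|$. The measure $w$ is $G$-invariant, $w(B(x,r))\ge cr^{\N}$, and
\begin{equation}\label{eq:growth}
w(B(x,r_2))\le C(r_2/r_1)^{\N}\,w(B(x,r_1))\quad\text{for }r_2\ge r_1>0.
\end{equation}

\subsection{Kernels}
The kernel $h_t$ of $e^{t\Delta_k}$ is positive and symmetric, and it has integral one in each variable. By \cite[Section 4]{ADH},
\begin{equation}\label{eq:heat}
\frac{c\,e^{-C\|x-y\|^2/t}}{w(B(x,\sqrt t))}\le h_t(x,y)\le\frac{C\,e^{-c\,d_G(x,y)^2/t}}{w(B(x,\sqrt t))},
\end{equation}
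\begin{equation}\label{eq:lip}
|h_t(x,y)-h_t(x,y')|\le C\frac{\|y-y'\|}{\sqrt t}\,\frac{e^{-c\,d_G(x,y)^2/t}}{w(B(y,\sqrt t))}\quad\text{if }\|y-y'\|\le\sqrt t.
\end{equation}
The Poisson semigroup $\mathcal P_t=e^{-t\|D\|}$ has the kernel
$$p_t=\int_0^\infty t(4\pi s^3)^{-1/2}e^{-t^2/4s}h_s\,ds.$$
Put $\ell=t+\|x-y\|$ and keep only $\ell^2\le s\le2\ell^2$ in the integral. Then \eqref{eq:heat} and \eqref{eq:growth} give
\begin{equation}\label{eq:poisson}
p_t(x,y)\ge\frac{c}{w(B(x,t))}\Big(1+\frac{\|x-y\|}t\Big)^{-\N-1}.
\end{equation}

Throughout the paper,
$$q_t(x,y)=\frac1{w(B(x,t))}\Big(1+\frac{d_G(x,y)}t\Big)^{-2\N-2}.$$
By \eqref{eq:growth}, $q_t(x',y)\le Cq_t(x,y)$ when $\|x'-x\|\le t$, and
\begin{equation}\label{eq:qint}
\int q_t(x,y)\Big(1+\frac{d_G(x,y)}t\Big)dw(x)\le C.
\end{equation}
If $m$ ranges over a bounded subset of $\mathcal S(\R^N)$, then the kernel $K_t$ of $m(tD)$ satisfies
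\begin{equation}\label{eq:kernel}
|K_t(x,y)|\le C\,\frac t{t+\|x-y\|}\,q_t(x,y).
\end{equation}
Indeed, by \cite[Section 3.3]{DH} (see also \cite{DH-tr}), if $\varphi=\F^{-1}m$ is supported in $B(0,1)$, then \eqref{eq:kernel} holds with constant $C\|\varphi\|_{C^\kappa}$ for a fixed $\kappa$, and $K_t$ vanishes for $d_G(x,y)>t$. The general case follows by cutting $\varphi$ into dyadic pieces and rescaling them.

\subsection{Hardy and $\BMO$ spaces}
Let $\BMO$ be the usual space on the space of homogeneous type $(\R^N,\|x-y\|,dw)$. Fix a real radial $\psi\in C_c^\infty(\R^N\setminus\{0\})$ with $\int_0^\infty\psi(t\xi)^2\,dt/t=1$ for $\xi\ne0$. For a function $u_t(y)$ on the upper half-space and $a\ge1$ put
$$u^*_a(x)=\sup_{\|y-x\|<at}|u_t(y)|.$$
We use the following known facts.
\begin{enumerate}
\item[(F1)] If $u_t=\mathcal P_tf$, then $\|u_1^*\|_1\sim\|f\|_{\HD}$ \cite{ADH}.
\item[(F2)] $\HD$ is the atomic Hardy space of Coifman and Weiss \cite{DH-at}. Hence, by \cite{CW}, its dual is $\BMO$, and for $f\in\HD$
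$$\|f\|_{\HD}\sim\sup\Big\{\Big|\int f\bar b\,dw\Big|:\ b\in C_c(\R^N),\ \|b\|_{\BMO}\le1\Big\}.$$
\item[(F3)] Smooth homogeneous multipliers of degree zero are bounded on $\HD$ \cite[Theorem 1.2]{DH-H}. The elements of $G$ are isometries of $\HD$, so the operators \eqref{eq:S} are bounded on $\HD$ too.
\item[(F4)] The measure $|\psi(tD)b(x)|^2\,dw(x)\,dt/t$ is a Carleson measure of norm at most $C\|b\|^2_{\BMO}$ \cite[Section 4.4]{DH}.
\item[(F5)] We have $\|u_a^*\|_1\le Ca^{\N}\|u_1^*\|_1$, and $\iint|u|\,d\mu\le C\|u_1^*\|_1$ for every Carleson measure $\mu$ of norm at most one. The proofs in \cite[Chapter II, \S2]{St} use only \eqref{eq:growth}.
\end{enumerate}

\section{Singular integrals with reflections and their symbols}

For $f\in L^1$, the statement $\mathbf Sf\in L^1$ means that some $g\in L^1$ satisfies $\F g(\xi)=\sum_\sigma\theta_\sigma(\xi)\F f(\sigma^{-1}\xi)$ for $\xi\ne0$. We then write $\mathbf Sf=g$. The operator $\mathbf S^*:L^\infty\to\BMO$ is the adjoint of $\mathbf S:\HD\to L^1$.

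For a function $f$ define the $\E$-valued function $f^\sharp=(\tau f)_{\tau\in G}$. Since $\tau\,\theta(D)=\theta(\tau^{-1}D)\,\tau$, formula \eqref{eq:symbol} gives
\begin{equation}\label{eq:sharp}
(\mathbf Sf)^\sharp=M(D)f^\sharp.
\end{equation}
Let $\rho$ be the left regular representation of $G$ on $\E$, so that $(\rho(\sigma)v)_\tau=v_{\sigma^{-1}\tau}$. By \eqref{eq:symbol},
\begin{equation}\label{eq:equiv}
M(\sigma\xi)=\rho(\sigma)M(\xi)\rho(\sigma)^{-1}\quad\text{for }\sigma\in G.
\end{equation}
Conversely, a smooth matrix function that is homogeneous of degree zero and satisfies \eqref{eq:equiv} is the symbol of the operator with $\theta_\sigma(\xi)=M(\xi)_{e,\sigma}$.

Now fix a system with symbol $M$. For $f\in L^2$ put
$$U(f)=\big(f^\sharp,(\mathbf S_1f)^\sharp,\dots,(\mathbf S_df)^\sharp\big).$$
This function takes values in $\E^{d+1}$, whose Hermitian norm is denoted by $|\cdot|$. For a unit vector $\nu\in\E^{d+1}$ let $\Pi_\nu z=z-\re\langle z,\nu\rangle\nu$.

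\begin{lemma}\label{lem:frozen}
Assume \eqref{eq:star}. There are linear forms $\Theta_\nu(\xi)$ and $\Theta_\nu'(\xi)$ on $\E^{d+1}$, smooth in $(\xi,\nu)$ for $\xi\ne0$ and homogeneous of degree zero in $\xi$, such that
$$f=\Theta_\nu(D)\,\Pi_\nu U(f)+\Theta'_\nu(D)\,\overline{\Pi_\nu U(f)}\quad\text{for all }f\in L^2\text{ and }|\nu|=1.$$
\end{lemma}

\begin{proof}
Let $J(\xi)v=(v,M(\xi)v)$. Define a linear map on $\E\times\E\times\C$ by
$$L_{\xi,\nu}(a,a',z)=\big(J(\xi)a-z\nu,\ \overline{J(-\xi)}\,a'-z\bar\nu\big).$$
This map is injective. Indeed, suppose that $L_{\xi,\nu}(a,a',z)=0$. If $z=0$, then $a=a'=0$. If $z\ne0$, then $\nu=J(\xi)v=J(-\xi)v'$ for some $v$ and $v'$. The first components give $v=v'\neq0$. The remaining ones give $M(\xi)v=M(-\xi)v$, which contradicts \eqref{eq:star}.

Write $U(f)=Y+s\nu$, where $Y=\Pi_\nu U(f)$ and $s$ is real valued. By \eqref{eq:sharp},
$$J(\xi)\F f^\sharp(\xi)-\F s(\xi)\nu=\F Y(\xi).$$
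Conjugate this identity at $-\xi$ and use $\overline{\F s(-\xi)}=\F s(\xi)$. The two identities together read
$$L_{\xi,\nu}\big(\F f^\sharp(\xi),\,\overline{\F f^\sharp(-\xi)},\,\F s(\xi)\big)=\big(\F Y(\xi),\,\F\bar Y(\xi)\big).$$
Apply the left inverse $(L^*L)^{-1}L^*$, which is smooth in $(\xi,\nu)$, and take the coordinate of $f^\sharp$ indexed by $\tau=e$.
\end{proof}

\section{Sufficiency of the condition $(\star)$}

\begin{proposition}\label{prop:apriori}
If \eqref{eq:star} holds, then for all $f\in\HD\cap L^2$
$$\|f\|_{\HD}\le C\Big(\|f\|_1+\sum_{j=1}^d\|\mathbf S_jf\|_1\Big).$$
\end{proposition}

\begin{proof}
Let $U=U(f)$ and $u_t=\mathcal P_tU=U(\mathcal P_tf)$. It suffices to bound $\|f\|_{\HD}$ by $C\|U\|_1$. Define
$$\mathcal G(x,t)=\mathcal P_t|u_t|(x)-|u_{2t}(x)|\ge0,\qquad A(x,t)=\int q_t(x,y)|u_t(y)|\,dw(y).$$

\textbf{Step 1: bounds for $\mathcal G$ and $A$.}
We have $\int\mathcal G(x,t)\,dw(x)=\|u_t\|_1-\|u_{2t}\|_1$, and $0\le\|u_t\|_1\le\|U\|_1$. The integral in $t$ therefore telescopes:
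\begin{equation}\label{eq:tele}
\int_0^\infty\!\!\int\mathcal G(x,t)\,dw(x)\frac{dt}t\le(\log2)\,\|U\|_1.
\end{equation}
Put $A^*(x)=\sup_{\|x'-x\|<t}A(x',t)$. Splitting the integral that defines $A$ according to the dyadic size of $d_G(x,y)/t$, we get
$$A^*(x)\le C\sum_{l\ge0}2^{-l(\N+2)}\sum_{\sigma\in G}u^*_{2^l}(\sigma x).$$
Hence, by (F5), (F1) and (F3),
\begin{equation}\label{eq:A}
\|A^*\|_1\le C\|u_1^*\|_1\le C\|f\|_{\HD}.
\end{equation}

\textbf{Step 2: a pointwise estimate.}
Fix $(x,t)$. Choose a unit vector $\nu$ with $\re\langle u_{2t}(x),\nu\rangle=|u_{2t}(x)|$. For $z\ne0$ we have $|z|-\re\langle z,\nu\rangle\ge|\Pi_\nu z|^2/(2|z|)$. Since $u_{2t}=\mathcal P_tu_t$, it follows that
\begin{equation}\label{eq:gap}
\mathcal G(x,t)\ge\frac12\int p_t(x,y)\frac{|\Pi_\nu u_t(y)|^2}{|u_t(y)|}\,dw(y),
\end{equation}
where the quotient is read as $0$ when $u_t(y)=0$.

Apply Lemma \ref{lem:frozen} to $\mathcal P_tf$, and then apply $\psi(tD)e^{t\|D\|}$. The multipliers $\psi(\xi)e^{\|\xi\|}\Theta_\nu(\xi)$ and $\psi(\xi)e^{\|\xi\|}\Theta_\nu'(\xi)$ are bounded in $\mathcal S(\R^N)$ uniformly in $\nu$. So \eqref{eq:kernel} gives
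\begin{equation}\label{eq:rep}
|\psi(tD)f(x)|\le C\int\frac t{t+\|x-y\|}\,q_t(x,y)\,|\Pi_\nu u_t(y)|\,dw(y).
\end{equation}
Let $\Lambda\ge2$ be a parameter. The constants $C$ below do not depend on it. Split the integral in \eqref{eq:rep} into two parts.

On the set where $t+\|x-y\|\le\Lambda(t+d_G(x,y))$, the bound \eqref{eq:poisson} gives $q_t\le C\Lambda^{\N+1}p_t$. By the Cauchy--Schwarz inequality and \eqref{eq:gap}, this part is at most $C(\Lambda^{\N+1}\mathcal G\,A)^{1/2}$.

For $y$ in the complement, choose $\sigma\in G$ with $\|\sigma x-y\|=d_G(x,y)$. Then
$$\|x-\sigma x\|\ge\|x-y\|-d_G(x,y)\ge(\Lambda-1)t\ge\Lambda t/2,$$
and also $\|x-\sigma x\|\le2\|x-y\|$. So this part is at most $2\omega A$, where
$$\omega(x,t)=\sum_{\sigma\in G:\ \|x-\sigma x\|\ge\Lambda t/2}\frac t{\|x-\sigma x\|}.$$
Note that $\int_0^\infty\omega(x,t)^2\,dt/t\le C\Lambda^{-2}$ for every $x$.

We have shown that
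\begin{equation}\label{eq:point}
|\psi(tD)f|^2\le CA\,\Phi,\qquad\text{where }\Phi=\Lambda^{\N+1}\mathcal G+\omega^2A.
\end{equation}
By \eqref{eq:tele} and \eqref{eq:A},
\begin{equation}\label{eq:Phi}
\iint\Phi\,dw\frac{dt}t\le C\Lambda^{\N+1}\|U\|_1+C\Lambda^{-2}\|f\|_{\HD}.
\end{equation}

\textbf{Step 3: duality.}
Let $b\in C_c(\R^N)$ with $\|b\|_{\BMO}\le1$. By Plancherel's theorem, \eqref{eq:point} and the Cauchy--Schwarz inequality,
\begin{align*}
\Big|\int f\bar b\,dw\Big|^2&\le\Big(\iint|\psi(tD)f|\,|\psi(tD)b|\,dw\frac{dt}t\Big)^2\\
&\le C\iint\Phi\,dw\frac{dt}t\ \iint A\,|\psi(tD)b|^2\,dw\frac{dt}t.
\end{align*}
The last integral is at most $C\|f\|_{\HD}$ by (F4), (F5) and \eqref{eq:A}. Take the supremum over $b$ and use (F2) and \eqref{eq:Phi}. This gives
$$\|f\|_{\HD}\le C\Lambda^{\N+1}\|U\|_1+C\Lambda^{-2}\|f\|_{\HD}.$$
Since $\|f\|_{\HD}$ is finite, a large $\Lambda$ completes the proof.
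\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}: sufficiency]
Assume \eqref{eq:star}, and let $f$ and all $\mathbf S_jf$ belong to $L^1$. For $0<\varepsilon<1$ put
$$f_\varepsilon=e^{\varepsilon\Delta_k}f-e^{\Delta_k/\varepsilon}f.$$
By \eqref{eq:heat}, $f_\varepsilon\in L^1\cap L^2$. We check that $f_\varepsilon\in\HD$. We have
$$e^{s\Delta_k}f_\varepsilon=-\int_\varepsilon^{1/\varepsilon}\Delta_ke^{(s+t)\Delta_k}f\,dt.$$
Let $r=\sqrt{s+t}\ge\sqrt\varepsilon$ and $\|x'-x\|^2\le s$. By \eqref{eq:kernel} and \eqref{eq:growth}, the kernel of $\Delta_ke^{r^2\Delta_k}$ at $(x',y)$ is bounded by
$$Cr^{-2}q_r(x,y)\le\frac C{(\sqrt\varepsilon+d_G(x,y))^2\,w(B(y,\sqrt\varepsilon+d_G(x,y)))}.$$
The right side does not depend on $s$ or $t$, and its integral in $x$ is at most $C/\varepsilon$. Hence $\mathcal Mf_\varepsilon\in L^1$.

The heat semigroup commutes with $\mathbf S_j$, so $\|\mathbf S_jf_\varepsilon\|_1\le2\|\mathbf S_jf\|_1$. Proposition \ref{prop:apriori} now gives
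$$\|\mathcal Mf_\varepsilon\|_1\le C\Big(\|f\|_1+\sum_j\|\mathbf S_jf\|_1\Big).$$
As $\varepsilon\to0$, $e^{s\Delta_k}f_\varepsilon\to e^{s\Delta_k}f$ pointwise for each $s>0$. By Fatou's lemma the same bound holds for $\mathcal Mf$. The reverse inclusion and inequality follow from (F3).

Thus $f\mapsto(f,\mathbf S_1f,\dots,\mathbf S_df)$ embeds $\HD$ isomorphically in $(L^1)^{d+1}$. Extending the functional given by $b\in\BMO$ by the Hahn--Banach theorem yields $g_0,\dots,g_d$.
\end{proof}

\section{Necessity of the condition $(\star)$}

Fix a ball $B$ whose closure lies in an open Weyl chamber, and a function $a_0\in C_c^\infty(B)$ with $a_0\ge0$ and $\int a_0\,dw=1$.

\begin{lemma}\label{lem:wave}
Let $\mu$ be smooth away from the origin and homogeneous of degree zero. Assume that $\mu(\xi_0)=\mu(-\xi_0)$ for a unit vector $\xi_0$. For $a\in C_c^\infty(B)$ put
$$g_\lambda=a\cos(\lambda\langle\xi_0,\cdot\rangle)-c_\lambda a_0,$$
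where $c_\lambda$ is chosen so that $\int g_\lambda\,dw=0$. Then $c_\lambda\to0$ and $\|\mu(D)g_\lambda-\mu(\xi_0)g_\lambda\|_1\to0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
The Riemann--Lebesgue lemma gives $c_\lambda\to0$. Let $e_\lambda=a\,e^{i\lambda\langle\xi_0,\cdot\rangle}$. The orbit of $B$ stays away from the walls, so $T_je_\lambda-i\lambda(\xi_0)_je_\lambda$ is bounded in $L^2$ uniformly in $\lambda$. Hence
$$\int\|\xi-\lambda\xi_0\|^2\,|\F e_\lambda(\xi)|^2\,dw(\xi)\le C.$$
Since $|\mu(\xi)-\mu(\xi_0)|\le C\|\xi-\lambda\xi_0\|/\lambda$, we get $\|(\mu(D)-\mu(\xi_0))e_\lambda\|_2\to0$. The same holds with $-\xi_0$ in place of $\xi_0$. Thus $(\mu(D)-\mu(\xi_0))g_\lambda\to0$ in $L^2$, and so in $L^1$ of every ball.

It remains to bound the tails uniformly in $\lambda$. Let $B\subset B(0,r_0)$ and $r\ge\max\{2r_0,r_0^2\}$. Write
$$\mu(D)g_\lambda=\int_0^\infty m(tD)g_\lambda\,\frac{dt}t,\qquad m=\mu\psi^2.$$
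By \eqref{eq:kernel} and \eqref{eq:qint},
$$\int_{\|x\|>r}|m(tD)g_\lambda|\,dw\le C\,\frac tr\,\|g_\lambda\|_1.$$
We use this for $t\le\sqrt r$. For $t\ge\sqrt r$ write $m(tD)=\tilde m(tD)e^{t^2\Delta_k}$, where $\tilde m=m\,e^{\|\xi\|^2}$. The operators $\tilde m(tD)$ are uniformly bounded on $L^1$. Since $g_\lambda$ has integral zero, \eqref{eq:lip} gives $\|m(tD)g_\lambda\|_1\le C(r_0/t)\|g_\lambda\|_1$. Altogether,
$$\int_{\|x\|>r}|\mu(D)g_\lambda|\,dw\le Cr^{-1/2}$$
with $C$ independent of $\lambda$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}: necessity]
The space $\{f\in L^1:\mathbf S_jf\in L^1\text{ for all }j\}$ is complete in the norm $\|f\|_1+\sum_j\|\mathbf S_jf\|_1$. If it equals $\HD$, then the two norms are equivalent by the open mapping theorem. We show that they are not equivalent when
$$M(\xi_0)v=M(-\xi_0)v\quad\text{for some }\|\xi_0\|=1\text{ and }0\ne v\in\E.$$

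For $h$ supported in $B$ put $\iota h=\sum_\tau v_\tau\,\tau^{-1}h$. The summands have disjoint supports. By \eqref{eq:symbol},
\begin{equation}\label{eq:iota}
\mathbf S_j\iota h=\sum_{\upsilon\in G}\upsilon^{-1}\big(\mu_{j,\upsilon}(D)h\big),\qquad\mu_{j,\upsilon}(\xi)=(M_j(\xi)v)_\upsilon.
\end{equation}
Each $\mu_{j,\upsilon}$ takes the same value at $\xi_0$ and at $-\xi_0$.

We define non-negative functions $a_n\in C_c^\infty(B)$ inductively. Given $a_n$, choose $t_n>0$ such that
$$\|e^{t_n\Delta_k}\iota a-\iota a\|_1\le2^{-n}\quad\text{for }a=a_0\text{ and }a=a_n.$$
Then put
$$a_{n+1}=a_n\big(1+\cos(\lambda_n\langle\xi_0,\cdot\rangle)\big),\qquad g_n=a_{n+1}-a_n-c_na_0,$$
where $c_n=\int(a_{n+1}-a_n)\,dw$ and $\lambda_n$ is so large that
\begin{enumerate}
\item[(i)] $|c_n|\le2^{-n-2}$;
\item[(ii)] $\|\mu_{j,\upsilon}(D)g_n-\mu_{j,\upsilon}(\xi_0)g_n\|_1\le2^{-n}$ for all $j$ and $\upsilon$;
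\item[(iii)] $\|e^{t_i\Delta_k}\iota(a_{n+1}-a_n)\|_1\le2^{-n}$ for $0\le i\le n$;
\item[(iv)] $\int\sqrt{a_{n+1}}\,dw\le0.95\int\sqrt{a_n}\,dw$.
\end{enumerate}
Conditions (i) and (ii) can be met by Lemma \ref{lem:wave}. Condition (iii) can be met by the Riemann--Lebesgue lemma and dominated convergence. Condition (iv) can be met because the mean of $\sqrt{1+\cos}$ is $2\sqrt2/\pi<0.95$.

Let $m_n=\int a_n\,dw$, so that $m_n\in[\frac12,\frac32]$. Put
$$f_n=\iota\Big(\sum_{i<n}g_i\Big)=\iota(a_n-m_na_0).$$
This is a multiple of an atom, so $f_n\in\HD$. By (ii) and \eqref{eq:iota}, $\|f_n\|_1+\sum_j\|\mathbf S_jf_n\|_1$ is bounded in $n$.

On the other hand, (iii) and the choice of $t_i$ give
$$\|e^{t_i\Delta_k}f_n-\iota(a_i-m_na_0)\|_1\le5\cdot2^{-i}\quad\text{for }i\le n.$$
Therefore
$$\|\mathcal Mf_n\|_1\ge\Big(\sum_\tau|v_\tau|\Big)\Big\|\max_{i\le n}a_i\Big\|_1-C.$$
By (iv), $a_i\to0$ almost everywhere, while $\int a_i\,dw\ge\frac12$. So $\sup_ia_i\notin L^1$, and $\|f_n\|_{\HD}\to\infty$.
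\end{proof}

\section{Clifford structures on the regular representation}

Let a finite group $H$ act orthogonally on a Euclidean space $W$. We call $(H,W)$ a \emph{Clifford pair} if there are a unitary representation $(\pi,\mathcal E)$ equivalent to the regular representation of $H$, a linear map $c$ from $W$ to the Hermitian operators on $\mathcal E$, and a Hermitian involution $\gamma$ of $\mathcal E$ such that, for all $\xi\in W$ and $h\in H$,
$$c(\xi)^2=\|\xi\|^2,\qquad\gamma c(\xi)=-c(\xi)\gamma,$$
$$\pi(h)c(\xi)\pi(h)^{-1}=c(h\xi),\qquad\pi(h)\gamma=\gamma\pi(h).$$

\begin{lemma}\label{lem:cliff}
\begin{enumerate}
\item[(a)] If $(H_1,W_1)$ and $(H_2,W_2)$ are Clifford pairs, so is $(H_1\times H_2,W_1\oplus W_2)$.
\item[(b)] If $(H,W)$ is a Clifford pair, so is $((H\times H)\rtimes\mathbb Z_2,\ W\oplus W\oplus\R)$. Here $H\times H$ acts trivially on $\R$, and the generator of $\mathbb Z_2$ exchanges the two copies and acts by $-1$ on $\R$.
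\item[(c)] For each $m\ge0$, the symmetric group $S_{2^m}$ has a transitive $2$-subgroup $P_m$ such that $(P_m,W_m)$ is a Clifford pair, where $W_m=\{x\in\R^{2^m}:\sum x_i=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $\mathcal E_1\otimes\mathcal E_2$ take $c(\xi_1,\xi_2)=c_1(\xi_1)\otimes1+\gamma_1\otimes c_2(\xi_2)$ and $\gamma=\gamma_1\otimes\gamma_2$.

(b) Start with the structure $(\mathcal E\otimes\mathcal E,c,\gamma\otimes\gamma)$ given by (a). Define a unitary involution $\phi$ on products of eigenvectors of $\gamma$ by
$$\phi(x\otimes y)=\begin{cases}-y\otimes x&\text{if }\gamma x=-x\text{ and }\gamma y=-y,\\ \phantom{-}y\otimes x&\text{otherwise.}\end{cases}$$
It commutes with $\gamma\otimes\gamma$. It conjugates $\pi(h_1)\otimes\pi(h_2)$ to $\pi(h_2)\otimes\pi(h_1)$, and $c(\xi_1,\xi_2)$ to $c(\xi_2,\xi_1)$. So $\mathcal E\otimes\mathcal E$ becomes a representation of $(H\times H)\rtimes\mathbb Z_2$.

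Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Tensor with the regular representation $\C^2$ of the quotient $\mathbb Z_2$, in which the generator acts by $Z$. The result is induced from the regular representation of $H\times H$, so it is regular. The operators
$$c'(\xi_1,\xi_2,t)=c(\xi_1,\xi_2)\otimes1+t\,\gamma\otimes\gamma\otimes X,\qquad\gamma'=\gamma\otimes\gamma\otimes Z$$
satisfy the required relations, because $X$ and $Z$ anticommute.

(c) For $m=0$ take the trivial group, $\mathcal E=\C$ and $\gamma=1$. Then apply (b) repeatedly, using $W_m=W_{m-1}\oplus W_{m-1}\oplus\R(1,\dots,1,-1,\dots,-1)$.
\end{proof}

\begin{proposition}\label{prop:sub}
The group $G$ has a subgroup $H$ such that $\dim V^H=\delta(R)$ and $(H,(V^H)^\perp)$ is a Clifford pair. The number $\delta(R)$ is given by \eqref{eq:table}.
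\end{proposition}

\begin{proof}
Suppose first that $R$ is irreducible and spans $V$. We exhibit a subgroup $G_1$ of odd index in $G$, and a root subsystem $R'$ whose reflections lie in $G_1$, such that $R'$ spans $(V^{G_1})^\perp$ and has type $\prod_iA_{2^{m_i}-1}$. We use the classification of finite reflection groups \cite{Hum}.

\emph{Groups containing $-1$.} Take $G_1=G$. The $(-1)$-eigenspace of any involution $\sigma\in G$ contains a root $\alpha$, because $\sigma$ is a product of reflections that fix the $(+1)$-eigenspace pointwise \cite[1.12]{Hum}. Passing from $\sigma$ to $\sigma\sigma_\alpha$ and repeating, starting from $\sigma=-1$, we find $N$ mutually orthogonal roots. Take $R'=A_1^N$.

\emph{Type $D_n$ with $n\geq5$ odd.} Take $G_1=G$ and $R'=A_3\times A_1^{n-3}$. It consists of $D_3=A_3$ in the first three coordinates and the roots $\pm e_{2i}\pm e_{2i+1}$ for $2\le i\le(n-1)/2$.

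\emph{Type $E_6$.} Take for $G_1$ the parabolic subgroup of type $D_5$, which has index $27$, and take $R'$ as for $D_5$. Then $\dim V^{G_1}=1$.

\emph{Type $I_2(m)$ with $m$ odd.} Let $G_1$ be generated by one reflection, so that its index is $m$, and take $R'=A_1$. Then $\dim V^{G_1}=1$.

\emph{Type $A_{n-1}$.} Write $n=\sum_i2^{m_i}$ with distinct $m_i$. Take $G_1=\prod_iS_{2^{m_i}}$, and let $R'$ be its root system. The index is a multinomial coefficient, which is odd by Kummer's theorem. Here $\dim V^{G_1}=s(n)-1$.

For general $R$, take products of these choices over the irreducible components. Put $H=\prod_iP_{m_i}\subseteq G_1$. By Lemma \ref{lem:cliff}, $H$ forms a Clifford pair with the span of $R'$, and $V^H=V^{G_1}$. A Sylow $2$-subgroup $P$ of $G_1$ that contains $H$ is a Sylow $2$-subgroup of $G$. Since $H\subseteq P\subseteq G_1$, we get $V^P=V^H$.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}

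\subsection{Lower bounds}
Suppose that $d$ operators characterize $\HD$. By Theorem \ref{thm:crit}, the odd function $Q(\xi)=M(\xi)-M(-\xi)$ has injective values. In particular $d\ge1$. Let $H$ be a subgroup of $G$ and let $0\ne\xi\in V^H$. By \eqref{eq:equiv}, $Q(\xi)$ maps the space $\E^H$ of $\rho(H)$-invariant vectors into $(\E^H)^d$. Note that $\dim\E^H=[G:H]$.

For $H=G$ we obtain a continuous odd map from the unit sphere of $V^G$ to $\C^d\setminus\{0\}$. The Borsuk--Ulam theorem gives $\delta_0\le2d$.

Now let $d=1$ and $H=P$. Since $\dim\E^P$ is odd, $\xi\mapsto\det(Q(\xi)|_{\E^P})$ is a continuous odd map from the unit sphere of $V^P$ to $\C\setminus\{0\}$. The Borsuk--Ulam theorem gives $\delta(R)\le2$.

\subsection{One operator}
Assume that $\delta(R)\le2$. Take $H$ from Proposition \ref{prop:sub}, and identify $\mathcal E$ unitarily with $\C^H$ as a representation of $H$. Write $\xi=(\xi',\xi_1,\xi_2)$, where $\xi'\in(V^H)^\perp$ and $\xi_1,\xi_2$ are orthonormal coordinates in $V^H$. We set $\xi_2=0$ if $\delta(R)\le1$, and also $\xi_1=0$ if $\delta(R)=0$. Put
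$$M_0(\xi)=\frac{c(\xi')+\xi_1\gamma+i\xi_2}{\|\xi\|}.$$
The matrix $c(\xi')+\xi_1\gamma$ is Hermitian, with square $\|\xi'\|^2+\xi_1^2$. Hence $M_0(\xi)$ is unitary. It is also odd in $\xi$, and it satisfies \eqref{eq:equiv} for the group $H$.

Define
$$\mathcal H=\sum_{\sigma\in H}\theta_\sigma(D)\sigma,\qquad\theta_\sigma(\xi)=M_0(\xi)_{e,\sigma}.$$
Each $\theta_\sigma$ is a linear form divided by $\|\xi\|$, so $\mathcal H=\sum_j\mathbf R_ja_j$ with $a_j\in\C[G]$. By \eqref{eq:symbol}, the symbol $M$ of $\mathcal H$ is block diagonal, and its block on the coset $\tau H$ is $M_0(\tau^{-1}\xi)$. Thus $M(\xi)$ is unitary and odd, and \eqref{eq:star} holds. By Theorem \ref{thm:crit}, $\mathcal H$ characterizes $\HD$.

The matrix function $M(\xi)^*=M(\xi)^{-1}$ also satisfies \eqref{eq:equiv}. By \eqref{eq:sharp}, the operator with this symbol is both the adjoint and the inverse of $\mathcal H$. So $\mathcal H$ is unitary. If $\delta(R)\le1$, then $M(\xi)$ is Hermitian and $\mathcal H$ is self-adjoint.

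\subsection{Two or more operators}
Let $d\ge2$ and $2d\ge\delta_0$. We show that a generic odd symbol satisfies \eqref{eq:star}. The group $\tilde G=G\times\{\pm1\}$ acts on $V$ and on $\mathcal L=\Hom(\E,\E^d)$ by
$$(\sigma,\epsilon)\xi=\epsilon\sigma\xi,\qquad(\sigma,\epsilon)A=\epsilon\,\rho(\sigma)^{\oplus d}A\,\rho(\sigma)^{-1}.$$
Let $\mathcal Q$ be the finite-dimensional real vector space of $\tilde G$-equivariant polynomial maps $V\to\mathcal L$ of degree less than $|\tilde G|$. It suffices to find $M\in\mathcal Q$ whose values on the unit sphere are injective. Its extension by homogeneity of degree zero is then an odd symbol satisfying \eqref{eq:star}.

Let $\Sigma\subseteq\tilde G$ be the stabilizer of some unit vector, and let $\Omega_\Sigma$ be the set of unit vectors whose stabilizer is exactly $\Sigma$. For $\xi\in\Omega_\Sigma$, evaluation at $\xi$ maps $\mathcal Q$ onto the space $\mathcal L^\Sigma$ of $\Sigma$-invariant elements. To see this, interpolate on the orbit $\tilde G\xi$ and average over $\tilde G$.

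Since $(e,-1)\notin\Sigma$, we have $\Sigma=\{(h,\chi(h)):h\in H\}$ for a subgroup $H\subseteq G$ and a character $\chi:H\to\{\pm1\}$. Put $I=[G:H]$. Then
$$\mathcal L^\Sigma=\Hom_H(\E\otimes\chi,\E^d).$$
Both $\E$ and $\E\otimes\chi$ are sums of $I$ copies of the regular representation of $H$. By Schur's lemma, $\mathcal L^\Sigma$ is a direct sum of spaces of complex $dm\times m$ matrices, each with $m\ge I$. Its non-injective elements therefore form an algebraic set of real codimension at least $2(d-1)I+2$.

Next, $\Omega_\Sigma$ lies in the unit sphere of $V^\Sigma$. By Frobenius reciprocity, $V^\Sigma\cong\Hom_G({\rm Ind}_H^G\chi,V)$, where the induced representation is real and has dimension $I$. The space $V$ is the sum of $V^G$ and of pairwise inequivalent non-trivial irreducible representations, one for each component of $R$. Hence $\dim V^\Sigma\le\delta_0+I-1$ if $\chi$ is trivial, and $\dim V^\Sigma\le I$ otherwise. In both cases
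$$\dim\Omega_\Sigma\le2d+I-2<2(d-1)I+2,$$
where the strict inequality uses $d\ge2$.

Consequently, the semialgebraic set
$$\{(M,\xi)\in\mathcal Q\times\Omega_\Sigma:\ M(\xi)\text{ is not injective}\}$$
has dimension less than $\dim\mathcal Q$, and its projection to $\mathcal Q$ has measure zero. There are finitely many $\Sigma$, so almost every $M\in\mathcal Q$ has the required property.

This completes the proof of Theorem \ref{thm:count}. Corollary \ref{cor:one} follows from it, from \eqref{eq:table} and from Theorem \ref{thm:crit}. \qed

\end{document}
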